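# Optimal Approximation Schemes for Scheduling with Hierarchical Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In makespan minimization with hierarchical restrictions, the machines are totally ordered and each job may run on every machine from some position onward. This is the most basic variant of restricted assignment, and it has a polynomial time approximation scheme (PTAS). Maack and Jansen asked whether it has an efficient PTAS, that is, one with running time $f(1/\varepsilon)\,\mathrm{poly}(|I|)$. We show that it does not, unless FPT = W[1].

We also determine how the exponent of the running time has to depend on $\varepsilon$. Under the Exponential Time Hypothesis, a $(1+\varepsilon)$-approximation needs time $|I|^{\Omega(1/\varepsilon)}$, and we give one with running time $f(1/\varepsilon)\,|I|^{O(1/\varepsilon)}$. The same tight bound holds for nested restrictions, tree-hierarchical restrictions and incidence graphs of bounded clique-width. For instances given with a balanced decomposition of width $w$, the optimal exponent is $\Theta(w/\varepsilon)$. The lower bounds extend to the Santa Claus objective.

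## 1 Introduction

An instance $I$ of restricted assignment has a set $\mathcal M$ of machines and a set $\mathcal J$ of jobs. Each job $j$ has a positive integer size $p_j$ and a nonempty set $\mathcal M(j)$ of eligible machines. A schedule places each job on an eligible machine, and the aim is to minimize the largest machine load, called the makespan.

Lenstra, Shmoys and Tardos [12] gave a 2-approximation and proved that any rate below 1.5 is NP-hard. Without restrictions there is an efficient PTAS (EPTAS) [1, 6]. Many structured variants between these extremes have a PTAS, and Maack and Jansen [13] showed that interval restrictions do not, unless P = NP. We study how fast the existing approximation schemes can be made.

**Hierarchical Restrictions.** Here the machines are numbered $1,\dots,m$, and each job $j$ is eligible on the machines $r_j,\dots,m$ for some $r_j$. This is the problem RAR(1) of [13], scheduling with one resource restriction. It is a special case of the nested, tree-hierarchical and inclusion-free variants, all of which have a PTAS [3, 9, 16]. Ou, Leung and Li [17] gave a PTAS for the hierarchical case, and the existence of an EPTAS is the last open problem listed in [13]. Our first result answers it. We write ETH for the Exponential Time Hypothesis.

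**Theorem 1.** *Scheduling with hierarchical restrictions has no EPTAS unless FPT = W[1]. Under ETH, there are constants $\gamma,\varepsilon_0>0$ such that for no $\varepsilon\le\varepsilon_0$ is there a $(1+\varepsilon)$-approximation with running time $O(|I|^{\gamma/\varepsilon})$.*

The usual dynamic programs keep an exact counter for each rounded job size. Geometric rounding leaves $\Theta(\varepsilon^{-1}\log\varepsilon^{-1})$ sizes, and this number ends up in the exponent. We show that $O(1/\varepsilon)$ exact counters suffice, which matches Theorem 1. The incidence graph of an instance joins each job to its eligible machines.

**Theorem 2.** *For hierarchical, nested and tree-hierarchical restrictions, and for any fixed bound on the clique-width of the incidence graph, there is a $(1+\varepsilon)$-approximation with running time*
$$2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}\,|I|^{O(1/\varepsilon)}.$$

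**Bounded Width.** Both theorems have a version with a structural parameter. A decomposition splits the jobs and machines recursively. Its width is, roughly, the number of different eligibility patterns that cross a split. The formal definition is in the preliminaries.

**Theorem 3.** *Consider instances given with a balanced decomposition of width at most $w$. There is a $(1+\varepsilon)$-approximation with running time $f(w,\varepsilon)\,|I|^{O(w/\varepsilon)}$. Under ETH, for no $w\ge1$ and $\varepsilon\le\varepsilon_0$ is there one with running time $O(|I|^{\gamma w/\varepsilon})$.*

**Santa Claus.** The Santa Claus version of a scheduling problem asks to maximize the smallest load. Our reduction covers this objective as well.

**Theorem 4.** *The lower bounds of Theorems 1 and 3 also hold for the Santa Claus versions.*

All of these results concern running times. They do not improve the approximation rates known for interval restrictions or for the general problem.

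**Paper structure.** The rest of this section covers related work and notation. Section 2 proves the lower bounds, Section 3 presents the approximation scheme, and Section 4 lists open problems.

**Further Related Work.** Jansen, Maack and Solis-Oba [8] gave a PTAS for incidence graphs of bounded clique-width or rank-width, a class that includes the nested and tree-hierarchical cases. Our dynamic program follows theirs in counting the jobs that cross each cut of a decomposition.

Storing counters approximately along a tree of logarithmic height is an idea of Lampis [11]. It does not apply directly here, because a miscounted job would be left without a machine. We therefore make the counters exact again, by enlarging a few jobs and moving them to a smaller family of sizes.

With a constant number of machine types there is an EPTAS [7]. Scheduling without restrictions is fixed-parameter tractable in the largest job size [15]. Our reduction shows that hierarchical restrictions make the problem W[1]-hard for this parameter.

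The other two directions proposed in [13] were taken up by Maack, Pukrop and Rodriguez Rasmussen [14]. They gave a $(2-\frac1{24})$-approximation for interval restrictions and a lower bound of 1.5 for three resources. For unrelated machines, Azar, Panigrahi and Vardi [2] recently ruled out every constant rate below 2 in polynomial time, assuming Almost-ETH.

**Preliminaries.** Let $N=|\mathcal J|+|\mathcal M|$. Logarithms are to base 2. A $(1+\varepsilon)$-approximation for the Santa Claus version returns a schedule of value at least $\mathrm{OPT}/(1+\varepsilon)$.

A *decomposition* is a rooted binary tree whose leaves are the jobs and the machines. Let $\mathcal M_v$ be the set of machines below a node $v$.

- A job $j$ below $v$ has the *outgoing type* $\mathcal M(j)\setminus\mathcal M_v$ at $v$.
- Any other job $j$ has the *incoming type* $\mathcal M(j)\cap\mathcal M_v$ at $v$.

The empty set does not count as a type. The *width* is the least $w$ such that every node has at most $w$ outgoing and at most $w$ incoming types. A decomposition is *balanced* if its height is $O(\log N)$.

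A hierarchical instance has a balanced decomposition of width 1. List the machines in order, put each job $j$ just before machine $r_j$, and build a balanced binary tree over this list. Each node then corresponds to a segment of the list. A job in the segment is eligible on all machines after it and on none before it. A job outside the segment is eligible on all of its machines or on none.

We use two known results.

- By the sparsification lemma [5], ETH implies that for some $\lambda>0$, 3-SAT cannot be solved in time $O(2^{\lambda\mu})$. Here $\mu$ is the number of variables plus the number of clauses.
- A fractional assignment of jobs of size at most $P$ to eligible machines can be made integral in polynomial time, with each load growing by at most $P$ [12].

## 2 Lower Bounds

As in [13], we build instances with integer sizes whose total is exactly $|\mathcal M|T$. Either some schedule gives every machine load $T$, or every schedule has one load of at least $T+1$ and one of at most $T-1$. Passing a bit along the machines through pairs of jobs is also modeled on [13].

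The new point is that a single hierarchy can force arbitrarily many machines to make the same binary choice, using only a constant number of size ranges. This lets us encode $k$ counters with $T=O(k)$.

**Starting Point.** In $d$-dimensional vector subset sum ($d$-VSS), we are given vectors $v_1,\dots,v_n,b\in\mathbb Z_{\ge0}^d$ and ask whether some subset of the $v_i$ sums to $b$. We measure the input in unary, by $s=n+\|b\|_1+\sum_i\|v_i\|_1$. The next lemma is standard, and we include a proof for completeness.

**Lemma 5.** *The problem $d$-VSS is W[1]-hard with parameter $d$. Under ETH, there is a $\delta>0$ such that for no $d\ge2/\delta$ can it be solved in time $O(s^{\delta d})$.*

*Proof.* For the first part we reduce from multicolored clique with $\kappa$ colors, which is W[1]-hard [4]. Number the vertices $1,\dots,\nu$. We use one coordinate for each color $i$, one for each unordered pair $\{i,j\}$ of distinct colors, and one for each ordered pair $(i,j)$.

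A vertex $x$ of color $i$ gives a vector with entry 1 at $i$ and entry $x$ at every $(i,j)$. An edge $xy$ with colors $i$ and $j$ gives a vector with entry 1 at $\{i,j\}$, entry $\nu-x$ at $(i,j)$ and entry $\nu-y$ at $(j,i)$. The target is $\nu$ at the ordered pairs and 1 elsewhere. A solution picks one vertex per color and one edge per pair of colors, and the ordered pairs force each edge to join the picked vertices. Conversely, a multicolored clique gives a solution.

For the second part, take a 3-SAT formula and use one digit for each variable and each clause. Each literal gives a digit string with a 1 at its variable and at the clauses containing it. Each clause gives two strings with a single 1 at that clause. The target is 1 at the variables and 3 at the clauses. It can be reached if and only if the formula is satisfiable.

No digit sum exceeds 5. We may therefore split the $\mu$ digits into $d$ groups of at most $\lceil\mu/d\rceil$ digits and read each group as a number in base 6. For fixed $d$ this gives $s=O(\mu\,6^{\mu/d})$. An $O(s^{\delta d})$ algorithm would then decide 3-SAT in time $\mathrm{poly}(\mu)\,6^{\delta\mu}$, which is impossible if $6^\delta<2^\lambda$. ∎

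**Construction.** Let $r,k\ge1$, and consider an instance of $rk$-VSS whose coordinates are the pairs $(g,c)\in[r]\times[k]$. We call $g$ the *color*. For Theorem 1 we only need $r=1$. We may assume $\|b\|_1\le\sum_i\|v_i\|_1$, since otherwise the answer is no. Set
$$\rho=16k,\qquad \tau=24k,\qquad \omega=72k,\qquad T=200k .$$

Each input vector $v$ gets a *block* of machines $B_0,\dots,B_{L+1}$, where $L=2\|v\|_1$. The blocks are placed one after another. We call $B_0$ and $B_{L+1}$ *end machines* and the others *inner machines*.

Let $(g_1,c_1),\dots,(g_{L/2},c_{L/2})$ be a list containing each coordinate $(g,c)$ exactly $v_{g,c}$ times. The machines $B_{2a-1}$ and $B_{2a}$ have color $g_a$, and the end machines have color 1. Each machine has a *room*, given in Table 1.

A job is *released at* a machine if it is eligible on that machine and on all later ones. There are four kinds of jobs.

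- Each machine has an *anchor job*, released at that machine. Its size is $T$ minus the room of the machine.
- Each block has two *end jobs* of sizes $\omega$ and $\omega+1$, eligible everywhere.
- Each block has two *chain jobs* $x_t$ and $y_t$ for every $t\in\{0,\dots,L\}$, both released at $B_t$. For even $t$, their sizes are $\tau$ and $\tau+1$. For $t=2a-1$, their sizes are $\tau+2$ and $\tau+3+4c_a$.
- For each coordinate $(g,c)$, there are $b_{g,c}$ *counter jobs* of size $\rho+4c$ and equally many of size $\rho-4c$. They are eligible on the machines of color $g$. A further $2\sum_i\|v_i\|_1-2\|b\|_1$ counter jobs have size $\rho$ and are eligible everywhere.

Table 1 shows two ways to fill a block, which we call *off* and *on*. In each row, both sets of jobs fill the room exactly.

| Machine | Room | Off | On |
|---|---|---|---|
| $B_0$ | $\omega+\tau+1$ | $y_0,\ \omega$ | $x_0,\ \omega+1$ |
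| $B_t,\ t=2a-1$ | $2\tau+\rho+3+4c_a$ | $x_{t-1},\ y_t,\ \rho$ | $y_{t-1},\ x_t,\ \rho+4c_a$ |
| $B_t,\ t=2a$ | $2\tau+\rho+3$ | $x_{t-1},\ y_t,\ \rho$ | $y_{t-1},\ x_t,\ \rho-4c_a$ |
| $B_{L+1}$ | $\omega+\tau+1$ | $x_L,\ \omega+1$ | $y_L,\ \omega$ |

*Table 1. The rooms and the two schedules of a block. End jobs and counter jobs are denoted by their sizes. Each machine also receives its anchor job.*

**Claim 6.** *The job sizes sum to $|\mathcal M|T$.*

*Proof.* There are as many counter jobs as inner machines, and their average size is $\rho$. So the total does not change if we give all of them size $\rho$. After this change, turning every block off uses each job once and gives each machine load $T$. ◁

**Claim 7.** *For $r=1$ the instance is hierarchical. In general, it has a balanced decomposition of width at most $r+1$.*

*Proof.* For $r=1$, all end jobs and counter jobs are released at the first machine. In general, use the list from the preliminaries, with the end jobs and counter jobs placed before the first machine. The jobs that are restricted to a color add at most one incoming and one outgoing type per color. ◁

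**Analysis.** Fix a schedule with makespan at most $T$. By Claim 6, every load is exactly $T$.

**Claim 8.** *Each machine receives its own anchor job and no other anchor job.*

*Proof.* Every room is at most $96k+1<T/2$, so no two anchor jobs fit together. Hence each machine receives exactly one. The first machine can only receive its own. The same then holds for the second machine, and so on. ◁

**Claim 9.** *Besides its anchor job, each end machine receives one end job and one chain job. Each inner machine receives two chain jobs and one counter job.*

*Proof.* An inner machine has room at most $68k+3<\omega$, and an end machine has room less than $2\omega$. There are as many end jobs as end machines, so each end machine receives exactly one.

This leaves room at most $\tau+1$ on an end machine, which is enough for at most one chain job. An inner machine holds at most two chain jobs, because $68k+3<3\tau$. A block thus has $2L+2$ places for chain jobs, and it contributes $2L+2$ such jobs. Hence all places are used.

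Now an end machine has room at most 1 left, and an inner machine has at most $20k+3$. Counter jobs have size at least $12k$. So none fits on an end machine, and at most one fits on an inner machine. There are as many counter jobs as inner machines, and the claim follows. ◁

**Claim 10.** *Every block is scheduled in one of the two ways in Table 1.*

*Proof.* By Claim 9, the machines of the earlier blocks receive as many chain jobs as are released in those blocks. They therefore use up all of these jobs.

It follows that $B_0$ receives one of $x_0$ and $y_0$. For $1\le t\le L$, exactly one chain job is left over from the machines before $B_t$. The machine $B_t$ receives two jobs out of this job, $x_t$ and $y_t$.

Consider the sizes modulo 4. Counter jobs have residue 0 and the rooms of inner machines have residue 3. So the two chain jobs on an inner machine must sum to 3. The pair $(x_t,y_t)$ has residues $(0,1)$ for even $t$ and $(2,3)$ for odd $t$. Therefore
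$$x_t+y_t\equiv1,\qquad x_{t-1}+x_t\equiv2,\qquad y_{t-1}+y_t\equiv0,\qquad x_{t-1}+y_t\equiv y_{t-1}+x_t\equiv3 .$$

If $x_{t-1}$ is left over, then $B_t$ must receive $x_{t-1}$ and $y_t$, which leaves $x_t$. If $y_{t-1}$ is left over, then $B_t$ must receive $y_{t-1}$ and $x_t$, which leaves $y_t$. By induction, the chain jobs follow one column of Table 1 throughout the block. Since each load is $T$, this determines the sizes of the end jobs and counter jobs. ◁

**Lemma 11.** *The VSS instance has a solution if and only if there is a schedule with makespan $T$.*

*Proof.* Given a solution, turn on the blocks of the chosen vectors and turn off the others. For each coordinate $(g,c)$, this requires $b_{g,c}$ counter jobs of each of the sizes $\rho+4c$ and $\rho-4c$ on machines of color $g$. These are exactly the available ones. The remaining inner machines receive the counter jobs of size $\rho$.

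Conversely, take a schedule with makespan $T$ and apply Claim 10. If the block of $v$ is on, its machines of color $g$ receive exactly $v_{g,c}$ jobs of size $\rho+4c$. If it is off, they receive none. The machines of color $g$ receive exactly $b_{g,c}$ such jobs in total. So the vectors whose blocks are on sum to $b$. ∎

*Proof of Theorems 1 and 4 and of the lower bound in Theorem 3.* If $\varepsilon<1/T$, then $(1+\varepsilon)T<T+1$ and $T/(1+\varepsilon)>T-1$. By Claim 6 and Lemma 11, a $(1+\varepsilon)$-approximation for either objective then decides the VSS instance. The scheduling instance has $N=O(s)$. For fixed $r$ and $k$, it has length $O(s^2)$ and can be built in time $O(s^2)$.

Taking $r=1$, $k=d$ and $\varepsilon=1/(400d)$, an EPTAS would solve $d$-VSS in time $f(d)\,\mathrm{poly}(s)$. By Lemma 5, this implies FPT = W[1].

For the bounds under ETH, let $\varepsilon_0=\min\{1/400,\delta/1600\}$ and $\gamma=\delta/3200$. Given $w$ and $\varepsilon\le\varepsilon_0$, set
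$$r=\max\{1,w-1\},\qquad k=\lfloor1/(400\varepsilon)\rfloor,\qquad d=rk .$$
Then $\varepsilon<1/T$, $d\ge2/\delta$ and $d\ge w/(1600\varepsilon)$. By Claim 7, the instance has a balanced decomposition of width at most $w$, and it is hierarchical if $w=1$. A running time of $O(|I|^{\gamma w/\varepsilon})$ would solve $d$-VSS in time $O(s^{\delta d})$, contradicting Lemma 5. ∎

## 3 The Approximation Scheme

We now prove the upper bounds. The algorithm routes each job through the decomposition to a machine and counts the jobs that pass each node. Counts are unrestricted for only $O(1/\varepsilon)$ sizes. For all other sizes, we show that the counts can be taken from a set of polylogarithmic size.

**Preliminaries.** Suppose that a decomposition of width $w$ and height $H=O(\log N)$ is given. Let $q$ be the least power of two with $q\ge4/\varepsilon$.

For a target $T$, we describe a procedure that either fails or finds a schedule with makespan at most $(1+4/q)T$. It does not fail if $\mathrm{OPT}\le T$. Binary search over the integers between $\max_jp_j$ and $\sum_jp_j$ then gives a $(1+\varepsilon)$-approximation. We scale the sizes so that $T=1$.

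**Rounding.** A job is *large* if $p_j>1/q$ and *small* otherwise. We turn the jobs into *items*, each of which has a *label* that serves as its size.

- A large job with $2^{-a}<p_j\le2^{-a+1}$ becomes one item. Its label is $p_j$ rounded up to a multiple of $2^{-a}/q$, and so is at most $(1+1/q)p_j$.
- A small job becomes $\lfloor p_j/u\rfloor$ items with label $u=1/(qN)$. They have the same eligible machines as the job.

There are at most $N^2$ items. The label $u$ and the multiples of $1/q$ in $(0,1]$ are called *exact labels*. All other labels are *fine*. There are $q+1$ exact labels and at most $q\log q$ fine ones.

To *raise* a fine label $\ell$ means to replace it by the exact label $\lceil q\ell\rceil/q$. This adds less than $1/q$.

**Routings.** Suppose an item of job $j$ is assigned to an eligible machine $i$. Its route is the path from leaf $j$ to leaf $i$ in the decomposition. The item is *outgoing* at the nodes of this path before the lowest common ancestor, and *incoming* at the nodes after it.

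A *channel* consists of a node, a direction (outgoing or incoming), a type of that direction at the node, and a label. An item passes through at most $2H$ channels.

A *routing* assigns every item to an eligible machine and may raise the label of an item once, between two consecutive channels of its route. The load of a machine is the sum of the labels with which its items arrive. A channel is *fine* if its label is fine.

Let $G=2qH$. We call an integer *round* if it equals $a\cdot2^e$ for integers $0\le a<2G$ and $e\ge0$.

**Claim 12.** *For each integer $z\ge0$, there is a round number $z'$ with $z-\lfloor z/G\rfloor\le z'\le z$. There are $O(G\log N)$ round numbers up to $N^2$.*

*Proof.* If $z<2G$, take $z'=z$. Otherwise choose $e$ with $G2^e\le z<2G2^e$, and let $z'=\lfloor z/2^e\rfloor2^e$. Then $z-z'$ is an integer smaller than $2^e\le z/G$. The second statement follows from the definition. ◁

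The next lemma is the main step. We obtain round counts by raising labels, and we arrange that no machine pays for more than one raise.

**Lemma 13.** *If there is a schedule with makespan at most 1, then there is a routing with all loads at most $1+2/q$ in which every fine channel carries a round number of items.*

*Proof.* Send all items to the machines given by the schedule, at first without raising any label. All loads are at most $1+1/q$, and each machine receives at most $q$ large jobs. Let $z_C$ be the number of items in a fine channel $C$.

*Reserving items.* Consider the bipartite graph between the fine channels and the machines. For each item in a fine channel $C$, put weight $1/G$ on the edge from $C$ to the machine of the item. The channel $C$ has total weight $z_C/G$. Each machine has total weight at most $q\cdot2H/G=1$.

By the integrality of the bipartite $b$-matching polytope, we can give each fine channel $C$ a set of $\lfloor z_C/G\rfloor$ adjacent machines, such that these sets are pairwise disjoint. On each machine given to $C$, choose one item that passes through $C$ and *reserve* it for $C$. Then every machine holds at most one reserved item, and no item is reserved for two channels.

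*Raising labels.* Process the outgoing fine channels by decreasing depth, and then the incoming ones by increasing depth. Every route visits its channels in this order.

When we reach $C$, it carries some number $z\le z_C$ of items, since some of its original items may have been raised earlier. Choose $z'$ as in Claim 12. Then
$$z-z'\le\lfloor z/G\rfloor\le\lfloor z_C/G\rfloor .$$
We only ever raise an item when processing the channel it is reserved for. So all items reserved for $C$ are still in $C$. Raise $z-z'$ of them just before they would enter $C$, which leaves $z'$ items in $C$. Nothing needs to be raised at the leaf of a job, where a fine channel carries at most one item.

Later steps do not change the count of $C$, because they only alter later parts of routes. Raised items use channels with exact labels, whose counts are unrestricted. Finally, each machine receives at most one raised item, so its load grows by less than $1/q$. ∎

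**Dynamic Program.** A *state* at a node gives a count in $\{0,\dots,N^2\}$ for each of its channels, where the counts of fine channels must be round. We compute the *realizable* states from the leaves upward.

- At the leaf of a job $j$, one state is realizable. It has all items of $j$ outgoing, with their original label and with type $\mathcal M(j)$.
- At the leaf of a machine, all channels are incoming. A state is realizable if the counts, weighted by their labels, sum to at most $1+2/q$.
- At a node $v$ with children $v_1$ and $v_2$, a state is realizable if it is *compatible* with some realizable states of $v_1$ and $v_2$.

To define compatibility, regard a count $z$ as $z$ separate units. The *senders* are the outgoing units of $v_1$ and $v_2$ and the incoming units of $v$. The *receivers* are the incoming units of $v_1$ and $v_2$ and the outgoing units of $v$. The three states are compatible if there is a bijection from senders to receivers that keeps or raises each label and uses only the following moves, where $\{a,a'\}=\{1,2\}$.

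| Sender with type $A$ | Receiver | Type of the receiver |
|---|---|---|
| outgoing at $v_a$ | outgoing at $v$ | $A\setminus\mathcal M_v$ |
| outgoing at $v_a$ | incoming at $v_{a'}$ | $A\cap\mathcal M_{v_{a'}}$ |
| incoming at $v$ | incoming at $v_a$ | $A\cap\mathcal M_{v_a}$ |

*Table 2. The moves at an inner node. The type of the receiver must be nonempty.*

Compatibility is a bipartite matching problem and can be tested in polynomial time. The root has no channels, so it has a single state. The procedure fails if this state is not realizable.

**Claim 14.** *If there is a schedule with makespan at most 1, then the state of the root is realizable.*

*Proof.* Take the channel counts of the routing from Lemma 13. They form a state at every node, and the states at the leaves are realizable. At each inner node, the routes of the items give the required bijection. ◁

**Claim 15.** *If the state of the root is realizable, then a schedule with makespan at most $1+4/q$ can be found in polynomial time from the computed tables.*

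*Proof.* Trace back a realizable state for every node and a bijection for every inner node. Composing the bijections leads each item from the leaf of its job $j$ to a machine leaf. Different items reach different units.

By Table 2 and induction along the route, the type of the item is $\mathcal M(j)\setminus\mathcal M_v$ while it is outgoing at $v$, and $\mathcal M(j)\cap\mathcal M_v$ while it is incoming at $v$. At the final leaf $i$ this type is nonempty, so $i\in\mathcal M(j)$. Labels never decrease, so the original labels on each machine sum to at most $1+2/q$.

Place each large job on the machine of its item. The remaining items form a fractional assignment of the small jobs, with their sizes rounded down to multiples of $u$. Making it integral by [12] adds at most $1/q$ to each load. Place the small jobs that have no items on arbitrary eligible machines. Restoring the true sizes of all small jobs adds at most $Nu=1/q$ to each load. ◁

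**Lemma 16.** *Given a balanced decomposition of width $w$, a $(1+\varepsilon)$-approximation can be computed in time $2^{O(D\log D)}\,|I|^{O(w/\varepsilon)}$, where $D=2wq\log q$.*

*Proof.* Correctness follows from Claims 14 and 15. A node has at most $2w(q+1)$ channels with exact labels and at most $D$ fine channels. Since $G=O(q\log N)$, Claim 12 bounds the number of states at a node by
$$S=(N^2+1)^{2w(q+1)}\cdot\big(O(q\log^2N)\big)^{D}.$$
The power series of the exponential function gives $(\ln N)^{2D}\le(2D)!\,N$. Hence $S\le2^{O(D\log D)}N^{O(wq)}$. The dynamic program tests at most $S^3$ triples of states at each of the $O(N)$ nodes, and the binary search adds a polynomial factor. ∎

This proves the upper bound in Theorem 3, and also Theorem 2 for hierarchical restrictions.

**Finding Decompositions.** For the remaining cases of Theorem 2, we use a standard balancing argument.

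**Lemma 17.** *A decomposition of width $w$ can be turned in polynomial time into a balanced one of width at most $(w+1)^2$.*

*Proof.* Let $V_a$ be the set of leaves below a node $a$. The heavy path of $a$ descends from $a$ by always taking a child with the most leaves. Its *members* are the leaf sets of the subtrees hanging off the path, followed by the leaf at its end. A *run* is a union of consecutive members. Every run has the form $V_a\setminus V_b$ with $b$ below $a$, or the form $V_a$.

We build the new tree by splitting runs, starting from the set of all leaves. In a run with at least two members, choose a member $X$ such that the members before $X$ contain at most half of the run, and likewise those after $X$. Use at most two binary splits to separate these two parts and $X$. Every set that arises is a run.

A single member $X$ with at least two leaves is a run along its own heavy path, all of whose members have size at most $|X|/2$. So the size halves at least every four levels, and the height is $O(\log N)$.

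Now consider a set $V_a\setminus V_b$. The incoming type of a job at this set is determined by its incoming type at $a$ or by its outgoing type at $b$. This gives at most $2w$ possibilities. The outgoing type of a job is the union of its outgoing type at $a$ and its incoming type at $b$, where either may be empty. This gives at most $(w+1)^2$ possibilities. A set $V_a$ has the same types as before. ∎

*Proof of Theorem 2.* The incidence graphs of nested and tree-hierarchical instances have bounded clique-width [8]. Bounded clique-width implies bounded rank-width. For graphs of rank-width at most a constant $\kappa$, a rank decomposition of width at most $3\kappa+1$ can be found in polynomial time [18].

A matrix of rank at most $3\kappa+1$ over $\mathrm{GF}(2)$ has at most $2^{3\kappa+1}$ distinct rows and at most that many distinct columns. So after rooting the tree, we have a decomposition of constant width in our sense. We balance it by Lemma 17 and apply Lemma 16 with $D=O(\varepsilon^{-1}\log\varepsilon^{-1})$. ∎

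## 4 Conclusion

We have shown that hierarchical restrictions already rule out an EPTAS unless FPT = W[1]. Under ETH, the best possible exponent is $\Theta(1/\varepsilon)$ for the hierarchical, nested and tree-hierarchical cases, and $\Theta(w/\varepsilon)$ for balanced decompositions of width $w$. Some questions remain open.

The inclusion-free case contains the hierarchical one, so Theorem 1 applies to it. Its incidence graphs have unbounded clique-width, however, and we do not know whether the exponent $O(1/\varepsilon)$ can be reached there.

Our lower bound has a small constant $\gamma$, and the upper bound has a large constant in the exponent. The Strong Exponential Time Hypothesis might allow the two to be brought closer.

Finally, the hard instances have at most four jobs per machine and hierarchies with many levels, while a constant number of levels admits an EPTAS [7]. It would be interesting to know how the optimal running time depends on the number of levels between these extremes.
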